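\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\ee}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Failure of additivity for boundary driven ABC models]{Boundary driven weakly asymmetric ABC models: time-periodic stationary states and failure of the additivity principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
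\keywords{ABC model, reservoirs, hydrostatic limit, additivity principle, dynamical phase transition.}
\subjclass[2020]{82C22, 60F10, 35B32}

\begin{abstract}
We study two exchange dynamics on a segment whose ends are in contact with identical reservoirs: a three-state spin model, which has two conserved quantities, and the ABC model with vacancies. In both, the asymmetry is weak and has a cyclic part. For an open set of parameters, we first show that the hydrodynamic equation has exactly one stationary solution and exactly one periodic orbit. We then prove that the stationary particle system follows the periodic orbit with a uniformly distributed phase, so that it has no hydrostatic profile. Finally, its current converges to a value at which the Bodineau--Derrida functional, and even its convex envelope, is strictly positive. Thus, in one dimension and between two reservoirs, a time-dependent profile can be strictly better than every mixture of time-independent ones.
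\end{abstract}

\maketitle

\section{Introduction}

This paper concerns one-dimensional lattice gases with several conserved quantities, driven by a weak asymmetry and placed between two reservoirs. We ask whether their long time behavior can always be read from time-independent profiles. Two standard statements suggest that it can. The hydrostatic limit asserts that, under the invariant measure, the empirical density concentrates on a stationary solution of the hydrodynamic equation; see \cite{els,flm}. The additivity principle of Bodineau and Derrida \cite{bd04} asserts that a system of $N$ sites carries a mean current $q$ during a long time $T$ with probability of order $e^{-NTU(q)}$, where $U(q)$ is the least cost of a time-independent profile with current $q$.

Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim \cite{bdgjl} identified the correct rate as the least cost $\Phi(q)$ of a time-dependent path. A path may alternate slowly between fixed profiles, so $\Phi\le U^{**}$, the convex envelope of $U$. They also showed that $U$ need not be convex. The inequality $\Phi<U^{**}$ is a stronger phenomenon: it means that the evolution in time itself lowers the cost. It occurs on a ring, where traveling waves are available \cite{bd05,bdgjl}.

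Whether it can occur on a segment between two reservoirs has remained open. Simulations of the Kipnis--Marchioro--Presutti model and of the weakly asymmetric exclusion process agree with additivity \cite{hg,gv}, and so does the exact solution of the symmetric multi-species exclusion process \cite{van}. The transitions found in \cite{bkl,pcgh} take place between time-independent profiles. Shpielberg, Don and Akkermans \cite{sda}, building on \cite{sa}, reported numerical evidence of a time-dependent linear instability in two scalar models. They noted that no example was previously known, and that they had no model in which it could be shown analytically. The conditions for the validity of additivity are still described as unknown in \cite{bd26}.

Our goal is to answer this question, at the level of the particle system. We give two models for which the stationary state oscillates in time on the macroscopic scale. Its current converges to a value $\bar J$ such that
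\[
\Phi(\bar J)=0<U^{**}(\bar J).
\]
The additivity principle, with or without convexification, therefore declares the typical current to be exponentially unlikely. The only stationary solution of the hydrodynamic equation has exponentially small probability.

Both models are variants of the ABC model \cite{ekkm}. With a weak asymmetry, on a ring or a closed interval, that model has a transition to a static segregated profile \cite{cde,aclmms,bdlw}. We couple it to reservoirs and add a small drift, which makes the unstable mode rotate.

Our starting point is the work of Mourragui and Pr\'evost \cite{mp} on the boundary driven Blume--Capel model; see also \cite{crw} for the torus. From it we take the treatment of the conserved densities as one vector, on which species-dependent fields act through a mobility matrix. We also take the associated perturbed process, and the convex interpolation of trajectories used there for the lower bound. Here these tools show that the system leaves its stationary profile at an arbitrarily small exponential cost. The argument is completed by a comparison of fluxes in the manner of Freidlin and Wentzell \cite{fw}. Our boundary conditions and cyclic field are not covered by \cite{mp}, so we prove the estimates that we need. The main additional difficulty is to control all complete orbits of the hydrodynamic equation. We do this with a sharp entropy inequality, derived from the isoperimetric inequality, followed by a center manifold reduction.

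The examples have at least two conserved quantities, and their drive, as in the ABC model, is not a constant external field. We make no claim about additivity for a single conserved quantity.

The models are defined in Section \ref{s:model} and the results are stated in Section \ref{s:results}. Section \ref{s:hydro} proves the hydrodynamic limit with an exponential error bound. Section \ref{s:pde} describes the long time behavior of the limit equation, and Section \ref{s:ness} deals with the stationary state and its current. The two appendices contain the basic probabilistic and analytic estimates.

\section{Description of the model}\label{s:model}

Let $\Sp$ be a finite set of species and let $\mathbf I\subset\R^{\Sp}$ be the simplex of probability vectors. A configuration is a map $\sigma:\{1,\dots,N-1\}\to\Sp$. We write $\eta_x\in\mathbf I$ for the vector with coordinates $\eta_x^a=\mathbf 1\{\sigma(x)=a\}$. The two reservoirs have the same composition $r\in\mathbf I$, with all $r_a>0$, and we set $\eta_0=\eta_N=r$.

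Given an antisymmetric matrix $E$ and $\gamma\in\R$, put
\[
K_{aa'}(\rho)=E_{aa'}+\gamma(\rho_a-\rho_{a'}),\qquad \rho\in\mathbf I .
\]
The process has generator
\begin{align*}
\mathfrak L_Nf(\sigma)={}&N^2\sum_{x=1}^{N-2}\exp\Big\{\frac{K_{\sigma(x)\sigma(x+1)}(\eta_{x-1})}{2N}\Big\}\big[f(\sigma^{x,x+1})-f(\sigma)\big]\\
&+N^2\sum_{x\in\{1,N-1\}}\sum_{a\in\Sp}r_a\big[f(\sigma^{x\to a})-f(\sigma)\big].
\end{align*}
Here $\sigma^{x,x+1}$ has the values at $x$ and $x+1$ exchanged, and $\sigma^{x\to a}$ has the value at $x$ replaced by $a$. The process is irreducible. We denote its invariant measure by $\mu_N$, and its law started from $\sigma$ or $\mu_N$ by $\PP_\sigma$ or $\PP_{\mu_N}$.

Let $\zeta=e^{2\pi i/3}$. A probability vector $p$ on $\mathbb Z/3\mathbb Z$ is described by one complex number:
\begin{equation}\label{z}
z=\sum_a\zeta^ap_a,\qquad p_a=\tfrac13\big(1+z\bar\zeta^a+\bar z\zeta^a\big).
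\end{equation}
Fix $b,c\in\R$ and a positive probability vector $p^*$, with coordinate $z_*$. We consider two choices.

\smallskip
\noindent\textbf{Model A (three-state spins).} Take $\Sp=\mathbb Z/3\mathbb Z$, $E_{a+1,a}=\sqrt3\,b$, $\gamma=3c$ and $r=p^*$. If $\Sp$ is identified with $\{-1,0,1\}$, the bulk dynamics conserves the magnetization and the concentration, as in \cite{mp}.

\smallskip
\noindent\textbf{Model B (ABC model with vacancies).} Take $\Sp=\mathbb Z/3\mathbb Z\cup\{\varnothing\}$, $E_{a+1,a}=2\sqrt3\,b$, $E_{a\varnothing}=2c$, $\gamma=0$, $r_\varnothing=1/2$ and $r_a=p_a^*/2$. This is a nearest-neighbor multi-species exclusion process, in which each rate depends only on the two species exchanged.

\smallskip
For $0\le x\le N-1$, let $W_x(t)\in\R^{\Sp}$ count the net number of particles of each species that crossed from $x$ to $x+1$ up to time $t$. The bonds $x=0$ and $x=N-1$ record the exchanges with the reservoirs. Thus
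\begin{equation}\label{cons}
\eta_x(t)-\eta_x(0)=W_{x-1}(t)-W_x(t),\qquad 1\le x\le N-1 .
\end{equation}

The \emph{perturbed process} associated with a continuous field $H:[0,T]\times[0,1]\to\R^{\Sp}$ is obtained by replacing $K_{aa'}$, on the bond $(x,x+1)$ at time $t$, with
\[
K^H_{aa'}=K_{aa'}+H_a(t,x/N)-H_{a'}(t,x/N).
\]
Its law is denoted by $\PP^H_\sigma$.

\section{The results}\label{s:results}

\subsection{Notation}
Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(0,1)$ and let $\varphi_k(u)=\sqrt2\sin(k\pi u)$. The set $\M$ of measurable profiles $\rho:[0,1]\to\mathbf I$ is compact for the weak topology. This topology is induced by the norm
\[
\|\rho\|^2=\sum_{k\ge1}k^{-1}|\langle\rho,\varphi_k\rangle|^2 .
\]
The empirical profile $\pi^N\in\M$ is $\pi^N(u)=\eta_{\lfloor Nu\rfloor}$. We also write $r$ for the constant profile. The flux and the mobility matrix are
\[
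F_a(\rho)=\rho_a\sum_{a'}K_{aa'}(\rho)\rho_{a'},\qquad \Sigma(\rho)=\operatorname{diag}(\rho)-\rho\otimes\rho,
\]
and we set $F^H=F+\Sigma H$. A prime on a function denotes $\partial_u$. The constant $C$ may change from line to line.

\subsection{Hydrodynamic limit}
The hydrodynamic equation of the perturbed process is
\begin{equation}\label{pde}
\partial_t\rho=\rho''-\big(F^H(\rho)\big)',\qquad \rho(t,0)=\rho(t,1)=r .
\end{equation}

\begin{definition}
A path $\rho\in C([0,T],\M)$ is a weak solution of \eqref{pde} if, for all $k\ge1$ and $t\le T$,
\begin{equation}\label{weak}
\langle\rho_t-\rho_0,\varphi_k\rangle=\int_0^t\Big\{-k^2\pi^2\langle\rho_s-r,\varphi_k\rangle+\langle F^H(\rho_s),\varphi_k'\rangle\Big\}\,ds .
\end{equation}
\end{definition}

\begin{proposition}\label{p:hydro}
For every $\rho\in\M$ there is a unique weak solution $S^H_t\rho$ starting from $\rho$, and it depends continuously on $\rho$. For every $T$, $H$ and $\theta>0$ there is $\kappa>0$ such that, for large $N$,
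\[
\sup_\sigma\PP^H_\sigma\Big(\sup_{t\le T}\|\pi^N_t-S^H_t\pi^N_0\|>\theta\Big)\le e^{-\kappa N}.
\]
\end{proposition}

When $H=0$ we write $S_t$. A \emph{complete orbit} is a path $(\rho_t)_{t\in\R}$ in $\M$ with $S_t\rho_s=\rho_{s+t}$ for all $s\in\R$ and $t\ge0$.

The next three theorems hold for Models A and B with the following parameters. Fix $\lambda,\omega\in\R$ and $\alpha\in\C$ such that $\lambda>4\pi|\alpha|^2$ and $\omega\ne0$. Take
\begin{equation}\label{par}
b=2\pi+\lambda\delta^2,\qquad c=\omega\delta^2,\qquad z_*=\alpha\delta,
\end{equation}
where $\delta>0$ is small and does not depend on $N$. The smallness required of $\delta$ is locally uniform in $(\lambda,\omega,\alpha)$, with $\alpha\neq0$ where this is assumed. The results therefore cover an open set of parameters $(b,c,z_*)$.

\begin{theorem}\label{t:orbits}
For $H=0$, equation \eqref{pde} has a smooth, positive, non-constant periodic solution $\rho^\circ$. Let $\tau$ be its minimal period and $\mathcal C=\{\rho^\circ_t:t\in\R\}$. Every complete orbit is one of the following:
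\begin{itemize}
\item[(i)] the constant $r$;
\item[(ii)] a time translate of $\rho^\circ$;
\item[(iii)] an orbit converging, uniformly on $[0,1]$, to $r$ as $t\to-\infty$ and to $\mathcal C$ as $t\to+\infty$.
\end{itemize}
Orbits of type (iii) exist, and $|c|\tau\to2$ as $\delta\to0$. If $\alpha\ne0$, then
\[
\bar J:=\frac1\tau\int_0^\tau\!\!\int_0^1F(\rho^\circ_t(u))\,du\,dt\ \ne\ F(r).
\]
\end{theorem}

\subsection{Stationary state}

\begin{theorem}\label{t:ness}
Let $\Theta$ be uniform on $[0,\tau]$. For every $T$, the process $(\pi^N_t)_{t\le T}$ converges in law under $\PP_{\mu_N}$ to $(\rho^\circ_{t+\Theta})_{t\le T}$. Moreover, there are an open neighborhood $\mathcal O$ of $r$ in $\M$ and $\kappa'>0$ such that $\mu_N(\pi^N\in\mathcal O)\le e^{-\kappa'N}$ for large $N$.
\end{theorem}

\begin{remark}
If $z_*=0$ and $0\le b\le2\pi$, then $r$ is the only complete orbit (Lemma \ref{l:entropy}). The proof of Theorem \ref{t:ness} then gives $\pi^N\to r$ in $\mu_N$-probability, so there is a phase transition. The two conserved quantities of Model A cannot be reduced to one, because bounded solutions of a scalar autonomous parabolic equation on an interval converge to stationary solutions \cite{mat}.
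\end{remark}

\subsection{Large deviations of the current}
For a smooth positive profile $\rho$ and a current $j$ with $\sum_aj_a=0$, the cost per unit time in the macroscopic fluctuation theory is
\[
\mathcal L(\rho,j)=\int_0^1\sum_a\frac{\big(j_a+\rho_a'-F_a(\rho)\big)^2}{4\rho_a}\,du .
\]
The integrand is the quadratic form of $\frac14\Sigma(\rho)^{-1}$ on vectors of zero sum. For Model A, in the variables magnetization and concentration, $2\Sigma$ is the mobility matrix of \cite{mp}.

For $q\in\R^{\Sp}$ of zero sum, the functionals of \cite{bd04} and \cite{bdgjl} are
\[
U(q)=\inf_\rho\mathcal L(\rho,q),\qquad \Phi(q)=\inf_{T,\rho,j}\frac1T\int_0^T\mathcal L(\rho_t,j_t)\,dt .
\]
All profiles equal $r$ at $u=0$ and $u=1$. The second infimum is over smooth $T$-periodic pairs with $\partial_t\rho+j'=0$ and $T^{-1}\int_0^Tj_t\,dt=q$.

By the ergodic theorem, $W_0(T)/(NT)$ converges almost surely, as $T\to\infty$ with $N$ fixed, to the steady current $J_N=N^{-1}\E_{\mu_N}[W_0(1)]$.

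\begin{theorem}\label{t:current}
Assume $\alpha\ne0$.
\begin{itemize}
\item[(a)] We have $J_N\to\bar J$ as $N\to\infty$. Also, for every $\theta>0$,
\[
\lim_{T\to\infty}\limsup_{N\to\infty}\PP_{\mu_N}\Big(\Big|\frac{W_0(T)}{NT}-\bar J\Big|>\theta\Big)=0 .
\]
\item[(b)] We have $U^{**}(q)>0$ for every $q\ne F(r)$, whereas $\Phi(q)\le C|q-\bar J|^2$. In particular $\Phi(\bar J)=0<U^{**}(\bar J)$, and $\Phi<U^{**}$ on a neighborhood of $\bar J$.
\end{itemize}
\end{theorem}

By (a), the additivity prediction fails for the particle system in either order of the limits $N,T\to\infty$. This conclusion does not rely on a large deviation principle with rate $\Phi$.

\begin{remark}
The asymmetry is essential. If $F=0$, then $\mathcal L$ is convex, which reflects the concavity of $\Sigma$ used in \cite{mp}. Averaging in time, as in \cite{bdgjl}, then gives $\Phi=U$.
\end{remark}

\section{Steps to prove the hydrodynamic limit}\label{s:hydro}

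We follow the scheme of \cite{kov,kl}, keeping track of the fact that each error has exponentially small probability.

Expanding the rates, we see that the compensator of $W_x$ under $\PP^H_\sigma$ has time derivative
\begin{equation}\label{comp}
N^2(\eta_x-\eta_{x+1})+N\phi_x+O(1).
\end{equation}
Here $\phi_0=\phi_{N-1}=0$, and otherwise $\phi_x=\mathsf F^H(\eta_{x-1},\eta_x,\eta_{x+1})$, where
\[
\mathsf F^H_a(\rho^1,\rho^2,\rho^3)=\frac12\sum_{a'}K^H_{aa'}(\rho^1)\big(\rho^2_a\rho^3_{a'}+\rho^2_{a'}\rho^3_a\big).
\]
Since $\sum_a\rho^1_a=1$, we may regard $\mathsf F^H$ as trilinear. Note that $\mathsf F^H(\rho,\rho,\rho)=F^H(\rho)$.

For bounded deterministic weights $g_x$, let $M_t$ be a coordinate of the martingale part of $N^{-2}\sum_xg_xW_x(t)$. Its jumps are at most $CN^{-2}$, and their total rate is at most $CN^3$. Hence $\exp\{\beta NM_t-C\beta^2Nt\}$ is a supermartingale for $|\beta|\le1$. By the maximal inequality, for every $\theta>0$ there is $\kappa>0$ such that
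\begin{equation}\label{mart}
\sup_\sigma\PP^H_\sigma\Big(\sup_{t\le T}|M_t|>\theta\Big)\le2e^{-\kappa N}.
\end{equation}

Take $g_x=N[\varphi_k((x+1)/N)-\varphi_k(x/N)]$. We use \eqref{cons} and \eqref{comp}, and sum by parts with $\eta_0=\eta_N=r$. This gives, with a vector martingale $M$,
\begin{equation}\label{dynkin}
\langle\pi^N_t-\pi^N_0,\varphi_k\rangle=\int_0^t\Big\{-k^2\pi^2\langle\pi^N_s-r,\varphi_k\rangle+\frac1N\sum_x\varphi_k'\Big(\frac xN\Big)\phi_x\Big\}ds+M_t+O(N^{-1}).
\end{equation}
With $g_x=1$ the gradient terms cancel, and we get
\begin{equation}\label{Q}
Q_N(t):=\frac1{N^2}\sum_{x=0}^{N-1}W_x(t)=\int_0^t\frac1N\sum_x\phi_x\,ds+M_t+O(N^{-1}).
\end{equation}

For $\eps>0$ let $\rho^\eps(u)=\eps^{-1}\int_u^{u+\eps}\rho$. Define
\[
F^H_\eps(\rho)(u)=\mathbf 1\{u<1-3\eps\}\,\mathsf F^H\big(\rho^\eps(u),\rho^\eps(u+\eps),\rho^\eps(u+2\eps)\big).
\]
For fixed $\eps$, this is a continuous map from $\M$ to $L^1$. For fixed $\rho$, it converges boundedly in $L^1$ to $F^H(\rho)$ as $\eps\to0$.

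Let $G$ be continuous, $t\le T$ and $\theta>0$. Lemma \ref{l:repl}, applied to each monomial of $\mathsf F^H$, shows that for every sufficiently small $\eps$ and then for large $N$,
\begin{equation}\label{repl}
\sup_\sigma\PP^H_\sigma\Big(\Big|\int_0^t\Big\{\frac1N\sum_xG\Big(\frac xN\Big)\phi_x-\langle F^H_\eps(\pi^N_s),G\rangle\Big\}ds\Big|>\theta\Big)\le e^{-N}.
\end{equation}
The sites omitted in that lemma contribute $O(\eps)$, and the passage from sums to integrals contributes $o(1)$.

\begin{lemma}\label{l:cond}
Suppose that, along a subsequence, $\pi^N(\sigma^N)\to\rho_0$ and $A_N$ are events such that $N^{-1}\log\PP^H_{\sigma^N}(A_N)\to0$. Then the laws of $\pi^N$ under $\PP^H_{\sigma^N}(\,\cdot\mid A_N)$ are tight. Their limit points are carried by weak solutions starting from $\rho_0$.
\end{lemma}

\begin{proof}
The events in \eqref{mart} and \eqref{repl} have vanishing conditional probability. By \eqref{dynkin}, each coordinate $\langle\pi^N_t,\varphi_k\rangle$ is a function with bounded Lipschitz constant, plus an error that vanishes uniformly in probability. Since $\M$ is compact, the laws are tight and their limit points are carried by continuous paths.

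Fix $k$, $t$ and $\theta$. By \eqref{dynkin} and \eqref{repl}, for all small $\eps$, a limit path almost surely satisfies \eqref{weak} up to an error $2\theta$, with $F^H_\eps$ in place of $F^H$. Let $\eps\to0$ and then $\theta\to0$. It remains to let $k$ range over the integers and $t$ over the rationals.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:hydro}]
Every profile in $\M$ is a limit of empirical profiles. Lemma \ref{l:cond}, without conditioning, therefore gives existence. Uniqueness and continuity are proved in Lemma \ref{l:unique}.

Suppose that the exponential bound fails. Then, along a subsequence, the event $A_N$ of the statement has probability $e^{-o(N)}$ for some $\sigma^N$ with $\pi^N(\sigma^N)\to\rho_0$. By Lemma \ref{l:cond} and uniqueness, $\pi^N_t\to S^H_t\rho_0$ uniformly in $t$, in conditional probability. By Lemma \ref{l:unique}, $S^H_t\pi^N_0$ has the same uniform limit. This contradicts the definition of $A_N$.
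\end{proof}

\section{Long time behavior of the hydrodynamic equation}\label{s:pde}

In this section $H=0$. By Lemma \ref{l:reg}, complete orbits are smooth and positive, with uniformly bounded derivatives.

\subsection{A complex equation}
In Model B, the flux $F_\varnothing=-2c\rho_\varnothing(1-\rho_\varnothing)$ depends only on $\rho_\varnothing$. Consequently
\[
\frac12\frac d{dt}\int_0^1\Big(\rho_\varnothing-\frac12\Big)^2=-\int_0^1(\rho_\varnothing')^2\le-\pi^2\int_0^1\Big(\rho_\varnothing-\frac12\Big)^2 .
\]
A complete orbit is bounded, so it has $\rho_\varnothing\equiv1/2$.

Put $p_a=2\rho_a$ in Model B and $p_a=\rho_a$ in Model A, for $a\in\mathbb Z/3\mathbb Z$. On complete orbits, the equation becomes
\begin{equation}\label{p}
\partial_tp_a=p_a''-\Big(p_a\big[\sqrt3\,b\,(p_{a-1}-p_{a+1})+cB_a\big]\Big)',
\end{equation}
where $B_a=3(p_a-|p|^2)$ in Model A and $B_a=1$ in Model B. By \eqref{z},
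\begin{equation}\label{diff}
p_{a-1}-p_{a+1}=\frac i{\sqrt3}\big(z\bar\zeta^a-\bar z\zeta^a\big),\qquad |p|^2=\frac13\big(1+2|z|^2\big).
\end{equation}
Hence \eqref{p} is equivalent to
\begin{equation}\label{cx}
\partial_tz=z''-f(z)',\qquad z(t,0)=z(t,1)=z_*,\qquad f(z)=ib(z-\bar z^2)+c\,h(z).
\end{equation}
Here $h(z)=z+\bar z^2-2|z|^2z$ in Model A and $h(z)=z$ in Model B.

\begin{remark}
The mechanism is simplest in Model B. A non-constant stationary solution would be a closed orbit of the planar field $f-\text{const}$. This field has divergence $2c$, so Bendixson's criterion excludes such orbits for every $b$ when $c\ne0$. For $z_*=0$, the linearization at the flat profile has eigenvalues $-(c+ib)^2/4-k^2\pi^2$, $k\geq1$. The only stationary solution is thus linearly unstable whenever $b^2>c^2+4\pi^2$. We need the restriction \eqref{par} to control the dynamics away from this solution.
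\end{remark}

\subsection{Entropy estimate}
We use the following form of the isoperimetric inequality \cite{bp}. If a closed smooth planar curve has length $\ell$ and winding number function $n$, then $4\pi\int_\C n^2\le\ell^2$.

\begin{lemma}\label{l:entropy}
If $z_*=0$ and $0\le b\le2\pi$, then $r$ is the only complete orbit.
\end{lemma}

\begin{proof}
Let $\mathcal S(t)=\int_0^1\sum_ap_a\log(3p_a)\,du$, which is bounded and nonnegative. In both models $\int_0^1\sum_aB_ap_a'\,du=0$. So \eqref{p} and \eqref{diff} give
\begin{equation}\label{dS}
\dot{\mathcal S}=-\int_0^1\sum_a\frac{(p_a')^2}{p_a}\,du+2b\int_0^1\im(\bar zz')\,du .
\end{equation}
Set $y_a=\sqrt{p_a}$ and $Z=\frac2{\sqrt3}\sum_a\zeta^ay_a$. Parseval's identity on $\mathbb Z/3\mathbb Z$ gives
\begin{equation}\label{fisher}
\sum_a\frac{(p_a')^2}{p_a}=4\sum_a(y_a')^2=\frac43\Big(\sum_ay_a'\Big)^2+2|Z'|^2 .
\end{equation}

The map $z\mapsto Z$ is injective on the open triangle of positive probability vectors. Indeed, the positive octant of the unit sphere is a graph over the plane orthogonal to $(1,1,1)$. In the coordinates $p$, the differential of this map is $\operatorname{diag}(d_a)$, with $d_a=1/(\sqrt3\,y_a)$, followed by the orthogonal projection onto that plane. Its Jacobian is therefore
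\[
\frac13\sum_{a<a'}d_ad_{a'}=\frac{\sum_ay_a}{9\prod_ay_a}\ \ge\ \frac1{3(\prod_ay_a)^{2/3}}\ \ge\ 1 .
\]
Both inequalities are the arithmetic--geometric mean inequality, the second with $\sum_ay_a^2=1$.

At a fixed time, $z$ and $Z$ are closed curves. Let $n_z$ and $n_Z$ be their winding numbers. They agree at corresponding points, and $n_z$ vanishes outside the triangle. Since $n_Z$ is integer valued,
\[
\int_0^1\im(\bar zz')\,du=2\int_\C n_z\le2\int_\C|n_Z|\le2\int_\C n_Z^2\le\frac1{2\pi}\int_0^1|Z'|^2\,du .
\]
With \eqref{dS} and \eqref{fisher}, this yields $\dot{\mathcal S}\le-\frac43\int_0^1(\sum_ay_a')^2\,du$.

The last integral thus tends to zero along some sequence $t_n\to-\infty$. Since $\sum_ay_a=\sqrt3$ at $u=0$, we get $\sum_ay_a(t_n)\to\sqrt3$ uniformly. The identity
\[
\sum_a\big(y_a-3^{-1/2}\big)^2=\frac2{\sqrt3}\Big(\sqrt3-\sum_ay_a\Big)
\]
then shows that $\mathcal S(t_n)\to0$. As $\mathcal S$ is nonincreasing and nonnegative, it vanishes identically.
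\end{proof}

\begin{lemma}\label{l:small}
As $(b,c,z_*)\to(2\pi,0,0)$, the supremum of $\|z_t-z_*\|_{H^1}$ over all complete orbits and all times tends to zero.
\end{lemma}

\begin{proof}
Otherwise, after time translations, there are complete orbits with $\|z_0-z_*\|_{H^1}$ bounded below and parameters tending to $(2\pi,0,0)$. By Lemma \ref{l:reg} and the Arzel\`a--Ascoli theorem, a subsequence converges locally in $C^2$ to a nonzero complete orbit for the limiting parameters. This contradicts Lemma \ref{l:entropy}.
\end{proof}

\subsection{Reduction to the plane}
Write $v=z-z_*$ and $\mu=(b-2\pi,c,z_*)$. Equation \eqref{cx} reads
\begin{equation}\label{v}
\partial_tv=Lv-\mathcal R',\qquad Lv=v''-2\pi iv',\qquad \mathcal R=f(z_*+v)-f(z_*)-2\pi iv,
\end{equation}
with zero boundary values. The operator $L=e^{i\pi u}(\partial_u^2+\pi^2)e^{-i\pi u}$ is self-adjoint, with eigenvalues $\pi^2(1-k^2)$, $k\ge1$. Its kernel is $\C\psi$, where
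\[
\psi=\ee-1,\qquad \ee(u)=e^{2\pi iu},\qquad \int_0^1|\psi|^2=2 .
\]
The map $(v,\mu)\mapsto\mathcal R'$ is polynomial from $H^1_0\times\R^4$ to $L^2$. It vanishes for $v=0$, and its differential in $v$ vanishes at $(0,0)$.

We may therefore apply the center manifold theorem with parameters \cite[Chapter 6]{henry}, \cite[Chapter 2]{hi}. It provides a neighborhood $\mathcal U$ of $0$ in $H^1_0$ and a $C^4$ map $\Psi(w,\mu)\in H^1_0$. This map is defined near $(0,0)\in\C\times\R^4$, takes values orthogonal to $\psi$, and vanishes at $(0,0)$ together with its differential. For small $\mu$, the graph $\{w\psi+\Psi(w,\mu)\}$ is locally invariant, and it contains every solution that stays in $\mathcal U$ for all $t\in\R$.

In particular $\Psi(0,\mu)=0$. Projecting \eqref{v} on $\psi$ and integrating by parts, we find the equation on the graph:
\begin{equation}\label{X}
\dot w=X(w,\mu):=-\pi i\int_0^1\mathcal R\,\bar\ee\,du .
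\end{equation}

\begin{lemma}\label{l:normal}
Let
\[
X_3=\pi w\Big[\,b-2\pi-ic-4\pi\Big(|z_*-w|^2+\frac13|w|^2\Big)\Big].
\]
Under \eqref{par}, for small $w$ and $\delta$,
\[
|D_w(X-X_3)|\le C(|w|+\delta)^3,\qquad |X-X_3|\le C|w|(|w|+\delta)^3 .
\]
\end{lemma}

\begin{proof}
In Taylor expansions, give weight one to $w$ and $z_*$, and weight two to $b-2\pi$ and $c$. Since $\Psi(0,\mu)=0$ and $D\Psi(0,0)=0$, the expansion of $\Psi$ starts with a term $\Psi_2$ of weight two. Put $m=z_*-w$. The part of $z$ of weight one is $z_1=m+w\ee$. The expansion of $\mathcal R$ starts with the terms of weights two and three
\[
\mathcal R_2=-2\pi i(\bar z_1^2-\bar z_*^2),\qquad
\mathcal R_3=\big(c+i(b-2\pi)\big)w\psi-4\pi i\,\bar z_1\overline{\Psi_2}.
\]
The nonlinear terms of $c\,h$ have weight at least four.

The function $\mathcal R_2$ is a combination of $1$, $\bar\ee$ and $\bar\ee^2$. By \eqref{X}, $X$ has no term of weight at most two. The invariance of the graph means that $X\psi+D_w\Psi\,X=L\Psi-\mathcal R'$ in $H^{-1}$. At weight two this gives
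\[
L\Psi_2=\mathcal R_2'=-8\pi^2\big(\bar m\bar w\,\bar\ee+\bar w^2\,\bar\ee^2\big).
\]
Since $L\bar\ee=-8\pi^2\bar\ee$ and $L\bar\ee^2=-24\pi^2\bar\ee^2$, we obtain
\[
\Psi_2=\bar m\bar w(\bar\ee-1)+\tfrac13\bar w^2(\bar\ee^2-1)+\nu\psi
\]
for some $\nu\in\C$. The coefficient of $\ee$ in $\bar z_1\overline{\Psi_2}$ is $|m|^2w+\frac13|w|^2w$, whatever the value of $\nu$. Inserting $\mathcal R_3$ in \eqref{X}, we see that the part of $X$ of weight three is $X_3$.

The first bound now follows from Taylor's formula for $D_wX$. The second follows by integration, because $X$ and $X_3$ vanish at $w=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:orbits}}

\emph{Step 1: localization.} By Lemma \ref{l:normal}, there are $w_0,R_0,c_0>0$ such that, for small $\delta$,
\[
\frac d{dt}|w|^2\le-c_0|w|^4\qquad\text{when }R_0\delta\le|w|\le w_0 .
\]
By Lemma \ref{l:small}, every complete orbit lies on the graph of $\Psi$ and has $|w|\le w_0$. Going backward in time in the last inequality, we conclude that $|w|\le R_0\delta$ at all times.

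Conversely, a solution of \eqref{X} that stays in this disk for all times gives a uniformly small $v$. It therefore defines a complete orbit in $\M$.

\smallskip
\emph{Step 2: the periodic orbit.} Put $Y=w/\delta=Re^{i\vartheta}$, $s=\pi\delta^2t$, $A=16\pi/3$ and $\lambda_0=\lambda-4\pi|\alpha|^2>0$. For $0<R\le R_0$, Lemma \ref{l:normal} gives
\begin{equation}\label{polar}
\frac{d\log R}{ds}=\lambda_0+8\pi\re(\bar\alpha Y)-AR^2+O(\delta),\qquad \frac{d\vartheta}{ds}=-\omega+O(\delta).
\end{equation}
The errors are uniform in the punctured disk, and they are $O(\delta)$ in $C^1$ on every annulus.

Choose $R_1>0$ such that $d\log R/ds\ge\lambda_0/2$ for $R\le R_1$ and all small $\delta$. The angle is strictly monotone, and the annulus $R_1\le R\le R_0$ is forward invariant. So the first return map $P_\delta$ to the ray $\vartheta=0$, in the coordinate $\log R$, is well defined and increasing on $[\log R_1,\log R_0]$. It converges in $C^1$ to the return map $P_0$ of \eqref{polar} without the error terms. Taking $R_0$ large, we may assume that $P_0$ maps this interval into its interior.

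At a fixed point of $P_0$, integration over one turn gives
\[
\log\frac{dP_0}{d\log R}=\oint\big(8\pi\re(\bar\alpha Y)-2AR^2\big)ds=-\oint\big(\lambda_0+AR^2\big)ds<0 .
\]
Every fixed point of $P_0$ is thus hyperbolic and attracting, so there is exactly one. The same is true of $P_\delta$ for small $\delta$. This gives the periodic orbit, and \eqref{polar} gives $|c|\tau\to2$.

Iterates of $P_\delta$ are monotone. Hence every nonzero orbit in the disk converges to the periodic orbit as $s\to+\infty$. An orbit outside the periodic one leaves the disk backward in time. An orbit inside it enters $\{R<R_1\}$ backward in time and then converges to $0$. This proves the classification and the existence of orbits of type (iii). The convergence holds in $H^1_0$, and so it is uniform.

\smallskip
\emph{Step 3: the mean current.} Let $\alpha\ne0$. Denote by $[\,\cdot\,]$ the time average along the periodic orbit of \eqref{polar} without the error terms, and put $R_*=(\lambda_0/A)^{1/2}$. Averaging the first equation gives
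\[
8\pi\re\big(\bar\alpha[Y]\big)=A\,[R^2-R_*^2].
\]
Now divide that equation by $R$ before averaging. Its left-hand side is still a time derivative, and $[e^{i\vartheta}]=0$ because the angular speed is constant. Hence $[(R^2-R_*^2)/R]=0$. Combining the two identities, we get
\begin{equation}\label{shift}
8\pi\re\big(\bar\alpha[Y]\big)=A\Big[\frac{(R-R_*)^2(R+R_*)}R\Big]>0 .
\end{equation}
The inequality is strict because $R\equiv R_*$ is not a solution when $\alpha\ne0$.

On the periodic orbit, $\Psi$ and $\mathcal R$ are $O(\delta^2)$. Since $\int_0^1\psi=-1$,
\[
\int_0^1f(z)\,du-f(z_*)=2\pi i\int_0^1v\,du+\int_0^1\mathcal R\,du=-2\pi i\,\delta\,Y+O(\delta^2).
\]
The time average of this quantity is $-2\pi i\,\delta[Y]+o(\delta)$, which is nonzero for small $\delta$ by \eqref{shift}. Up to a factor two in Model B, this average equals $\sum_a\zeta^a(\bar J_a-F_a(r))$. So $\bar J\ne F(r)$.

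All the estimates above are locally uniform in $(\lambda,\omega,\alpha)$. \qed

\section{The stationary state and its current}\label{s:ness}

By \eqref{weak}, orbits are equicontinuous in time with values in the compact space $\M$. So if $t_n\to\infty$ and $\rho^n\in\M$, a subsequence of the paths $t\mapsto S_{t_n+t}\rho^n$ converges locally uniformly to a complete orbit. We use this fact several times.

\subsection{A trapping region}
Let $\mathcal B_\theta=\{\rho\in\M:\dist(\rho,\mathcal C)<\theta\}$ and $d_0=\frac12\dist(r,\mathcal C)$.

\begin{lemma}\label{l:trap}
There are $\theta\in(0,d_0)$ and $T_0,\kappa>0$ such that, for large $N$,
\[
\PP_\sigma\big(\pi^N_{T_0}\notin\mathcal B_\theta\big)\le e^{-\kappa N}\qquad\text{whenever }\pi^N(\sigma)\in\mathcal B_\theta .
\]
\end{lemma}

\begin{proof}
By Theorem \ref{t:orbits}, a complete orbit that stays within distance $d_0$ of $\mathcal C$ at all negative times lies in $\mathcal C$.

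We claim that, for some $\theta<d_0$, all orbits starting in $\mathcal B_\theta$ remain in $\mathcal B_{d_0}$. Otherwise there are $\rho^n$ with $\dist(\rho^n,\mathcal C)\to0$ whose orbits first reach distance $d_0$ at times $t_n$. By continuity and the invariance of $\mathcal C$, we have $t_n\to\infty$. A limit of $S_{t_n+\cdot}\rho^n$ is then a complete orbit at distance $d_0$ from $\mathcal C$ at time zero, and at distance at most $d_0$ before. This is impossible.

For this $\theta$, every limit of $S_{t_n}\rho^n$, with $\rho^n\in\mathcal B_\theta$ and $t_n\to\infty$, lies on a complete orbit that stays within distance $d_0$ of $\mathcal C$. It therefore lies in $\mathcal C$. Hence $S_{T_0}\mathcal B_\theta\subset\mathcal B_{\theta/2}$ for some $T_0$, and Proposition \ref{p:hydro} gives the bound.
\end{proof}

\subsection{Lower bound for leaving the flat profile}
We keep $\theta$, $T_0$ and $\kappa$ as in Lemma \ref{l:trap}.

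\begin{lemma}\label{l:kick}
There are an integer $n$ and an open neighborhood $\mathcal O$ of $r$, disjoint from $\mathcal B_\theta$, such that, for large $N$,
\[
\PP_\sigma\big(\pi^N_{nT_0}\in\mathcal B_\theta\big)\ge\tfrac14e^{-\kappa N/2}\qquad\text{whenever }\pi^N(\sigma)\in\mathcal O .
\]
\end{lemma}

\begin{proof}
Let $\hat\rho$ be an orbit of type (iii). Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. Consider the convex interpolation $\rho_t=(1-\chi(t))r+\chi(t)\hat\rho_t$, and put
\[
\xi=(1-\chi)F(r)+\chi F(\hat\rho)-F(\rho)-\dot\chi\int_0^u(\hat\rho-r),\qquad H_a=\xi_a/\rho_a .
\]
A direct differentiation gives $\partial_t\rho=\rho''-(F(\rho)+\xi)'$. Since $\sum_a\xi_a=0$, we have $\Sigma(\rho)H=\xi$. Thus $\rho_t=S^H_tr$.

The field $H$ is continuous and vanishes for $t\ge1$. If $\sup_{t\le1}\|\hat\rho_t-r\|_\infty$ is small, then $\|H\|_\infty$ is at most a constant times this quantity. By translating $\hat\rho$ in time, we can therefore ensure that $4\|H\|_\infty^2\le\kappa/2$.

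Choose $n$ such that $nT_0\ge1$ and $\hat\rho_{nT_0}\in\mathcal B_{\theta/2}$. By continuity, $S^H_{nT_0}$ maps an open neighborhood $\mathcal O$ of $r$ into $\mathcal B_{\theta/2}$. We may take $\mathcal O$ disjoint from $\mathcal B_\theta$. By Proposition \ref{p:hydro}, for large $N$ we have $\PP^H_\sigma(\pi^N_{nT_0}\in\mathcal B_\theta)\ge1/2$ whenever $\pi^N(\sigma)\in\mathcal O$. Lemma \ref{l:girsanov}, with $\bar g=2\|H\|_\infty\mathbf 1_{[0,1]}$, completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:ness}}
By stationarity,
\[
\PP_{\mu_N}\big(\pi^N_0\notin\mathcal B_\theta,\ \pi^N_{nT_0}\in\mathcal B_\theta\big)=\PP_{\mu_N}\big(\pi^N_0\in\mathcal B_\theta,\ \pi^N_{nT_0}\notin\mathcal B_\theta\big).
\]
By Lemma \ref{l:kick}, the left-hand side is at least $\frac14e^{-\kappa N/2}\mu_N(\pi^N\in\mathcal O)$. By Lemma \ref{l:trap} and the Markov property, the right-hand side is at most $ne^{-\kappa N}$. Hence
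\begin{equation}\label{unlikely}
\mu_N(\pi^N\in\mathcal O)\le4ne^{-\kappa N/2},
\end{equation}
which is the second assertion.

Let $\mathfrak m$ be a limit point of the laws of $\pi^N$ under $\mu_N$. By Proposition \ref{p:hydro}, it is invariant under every $S_t$. It is therefore carried by $\bigcap_tS_t\M$, and each point of this set lies on a complete orbit. By Theorem \ref{t:orbits} and dominated convergence,
\[
\int\dist\big(\rho,\{r\}\cup\mathcal C\big)\,\mathfrak m(d\rho)=\lim_{t\to\infty}\int\dist\big(S_t\rho,\{r\}\cup\mathcal C\big)\,\mathfrak m(d\rho)=0 .
\]
Since $\mathcal O$ is open, \eqref{unlikely} gives $\mathfrak m(\{r\})=0$. The only invariant probability on $\mathcal C$ is the law of $\rho^\circ_\Theta$. So $\pi^N_0$ converges in law to $\rho^\circ_\Theta$, and Proposition \ref{p:hydro} extends this convergence to paths. \qed

\subsection{Proof of Theorem \ref{t:current}}
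(a) We combine \eqref{Q}, \eqref{mart}, estimate \eqref{repl} with $G=1$, and Theorem \ref{t:ness}. Under $\PP_{\mu_N}$ they give the convergence in law
\[
Q_N(T)\longrightarrow\int_0^T\!\!\int_0^1F(\rho^\circ_{t+\Theta}(u))\,du\,dt .
\]
The integral in \eqref{Q} is bounded and the martingale is centered, so the expectations converge too.

By \eqref{cons} and stationarity, $\E_{\mu_N}[W_x(1)]$ does not depend on $x$. Thus $J_N=\E_{\mu_N}[Q_N(1)]\to\bar J$. Again by \eqref{cons}, each coordinate of $W_0(T)/N-Q_N(T)$ is at most one in absolute value. The limit displayed above differs from $T\bar J$ by a quantity bounded uniformly in $T$. This proves the second assertion of (a).

\smallskip
(b) Let $j^\circ=F(\rho^\circ)-(\rho^\circ)'$. By periodicity and the continuity equation, its time average does not depend on $u$. Integrating in $u$ shows that this average is $\bar J$. The pair $(\rho^\circ,\,j^\circ+q-\bar J)$ is then admissible for $\Phi(q)$. Since $\rho^\circ$ is bounded below, $\Phi(q)\le C|q-\bar J|^2$.

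Fix $\eps>0$. We claim that, for some $\beta>0$,
\begin{equation}\label{cone}
U(q)\ge\beta\big(|q-F(r)|-\eps\big)\qquad\text{for all }q .
\end{equation}
Suppose not. Since $\rho_a\le1$ in the definition of $\mathcal L$, there are $q_n$ and profiles $\rho^n$ such that
\[
|q_n-F(r)|>\eps,\qquad \tfrac14\big\|q_n+(\rho^n)'-F(\rho^n)\big\|_{L^2}^2\le\tfrac1n|q_n-F(r)| .
\]
The function $(\rho^n)'$ has integral zero and $F$ is bounded. So $|q_n|\le C+\|q_n+(\rho^n)'-F(\rho^n)\|_{L^2}$, and $(q_n)$ is bounded. It follows that $(\rho^n)$ is bounded in $H^1$.

A subsequence converges uniformly to a solution of $\rho'=F(\rho)-q$ with $\rho(0)=\rho(1)=r$, where $|q-F(r)|\ge\eps$. This is a stationary solution of \eqref{pde}. By Theorem \ref{t:orbits} it equals $r$, which forces $q=F(r)$. This contradiction proves \eqref{cone}.

The right-hand side of \eqref{cone} is convex in $q$, so it is also a lower bound for $U^{**}$. As $\eps$ is arbitrary, $U^{**}>0$ away from $F(r)$. Finally $\bar J\ne F(r)$, and taking $\eps=\frac12|\bar J-F(r)|$ gives $\Phi<U^{**}$ near $\bar J$. \qed

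\appendix

\section{Basic tools}

\subsection{Change of measure}

\begin{lemma}\label{l:girsanov}
Let $\PP$ and $\tilde\PP$ be the laws on $[0,T]$ of two of the processes of Section \ref{s:model}, with the same reservoirs and initial configuration. Suppose that the ratios of their exchange rates at time $t$ have the form $e^{g/2N}$, with $|g|\le\bar g(t)$ and $\bar g$ bounded. Then, for large $N$ and every event $A$,
\[
\tilde\PP(A)^2\le\PP(A)\exp\Big\{N\int_0^T\bar g(t)^2dt\Big\}.
\]
\end{lemma}

\begin{proof}
Let $c_x\le2N^2$ be the exchange rates under $\PP$. By Girsanov's formula, $(d\tilde\PP/d\PP)^2$ is the mean one martingale associated with the ratios $e^{g/N}$, multiplied by
\[
\exp\Big\{\int_0^T\sum_xc_x\big(e^{g/2N}-1\big)^2dt\Big\}\le\exp\Big\{N\int_0^T\bar g(t)^2dt\Big\}.
\]
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Superexponential estimate}
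This is a version of the estimate of \cite{kov}. We use disjoint blocks, as in \cite{gjs}.

Let $\ell=\lfloor\eps N\rfloor$ and $\bar\eta_x=\ell^{-1}\sum_{y=x+1}^{x+\ell}\eta_y$. For a bounded function $G$ and $a_1,a_2,a_3\in\Sp$, put
\[
V(s,\sigma)=\frac1N\sum_{x=2}^{N-1-3\ell}G\Big(s,\frac xN\Big)\Big[\eta^{a_1}_{x-1}\eta^{a_2}_x\eta^{a_3}_{x+1}-\bar\eta^{a_1}_x\bar\eta^{a_2}_{x+\ell}\bar\eta^{a_3}_{x+2\ell}\Big].
\]

\begin{lemma}\label{l:repl}
There is a constant $C$, independent of $\eps$ and $\theta$, such that for $t\le T$ and large $N$,
\[
\sup_\sigma\PP^H_\sigma\Big(\Big|\int_0^tV(s,\sigma_s)\,ds\Big|>\theta\Big)\le2\exp\Big\{-N\Big(\frac\theta{2\eps}-C\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
Replace the three factors by their block averages one at a time, from right to left. Each difference is a telescoping sum of at most $3\ell$ terms $\eta^a_y-\eta^a_{y+1}$, with coefficients in $[0,1]$. The other two factors do not involve the sites $y$ and $y+1$. Therefore $V=N^{-1}\sum_yV_y$, where $|V_y|\le C\ell$ and $V_y$ changes sign under $\sigma\mapsto\sigma^{y,y+1}$.

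Let $\nu_r$ be the product measure with marginals $r$. For $f$ of norm one in $L^2(\nu_r)$, put $D_y=\int[f(\sigma^{y,y+1})-f(\sigma)]^2d\nu_r$. Antisymmetry and the Cauchy--Schwarz inequality give
\[
\Big|\int Vf^2d\nu_r\Big|\le C\eps\sum_yD_y^{1/2}\le C\eps\Big(N\sum_yD_y\Big)^{1/2}.
\]
The symmetric process, with $K^H=0$, is reversible for $\nu_r$, and its Dirichlet form is at least $\frac12N^2\sum_yD_y$. By the Feynman--Kac bound \cite[Appendix 1, Lemma 7.2]{kl},
\[
\log\E^{\rm sym}_{\nu_r}\exp\Big\{\pm\frac N\eps\int_0^tV\,ds\Big\}\le NT\sup_{x\ge0}\Big(Cx-\frac{x^2}2\Big)\le C'N .
\]
Chebyshev's inequality bounds the probability in the statement, for the symmetric process started from $\nu_r$, by $2e^{-N(\theta/\eps-C')}$. Since $\nu_r(\sigma)\ge e^{-CN}$, a bound of the same form holds from every configuration. Lemma \ref{l:girsanov} transfers it to $\PP^H_\sigma$.
\end{proof}

\section{Uniqueness and regularity}

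\begin{lemma}\label{l:unique}
Any two weak solutions of \eqref{pde} satisfy $\sup_{t\le T}\|\rho_t-\tilde\rho_t\|\le C\|\rho_0-\tilde\rho_0\|$.
\end{lemma}

\begin{proof}
Solving \eqref{weak} for each $k$ gives Duhamel's formula
\begin{equation}\label{duhamel}
\langle\rho_t-r,\varphi_k\rangle=e^{-k^2\pi^2t}\langle\rho_0-r,\varphi_k\rangle+\int_0^te^{-k^2\pi^2(t-s)}\langle F^H(\rho_s),\varphi_k'\rangle\,ds .
\end{equation}
The functions $\varphi_k'/(k\pi)$ are orthonormal, and $F^H$ is Lipschitz on $\mathbf I$. Hence $\Delta(t)=\|\rho_t-\tilde\rho_t\|_{L^2}$ satisfies
\[
\Delta(t)\le Ct^{-1/4}\|\rho_0-\tilde\rho_0\|+C\int_0^t(t-s)^{-1/2}\Delta(s)\,ds .
\]
The singular Gr\"onwall lemma \cite[Lemma 7.1.1]{henry} gives $\Delta(t)\le Ct^{-1/4}\|\rho_0-\tilde\rho_0\|$. Using \eqref{duhamel} again,
\[
\|\rho_t-\tilde\rho_t\|\le\|\rho_0-\tilde\rho_0\|+C\int_0^t(t-s)^{-1/2}\Delta(s)\,ds\le C\|\rho_0-\tilde\rho_0\| .\qedhere
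\]
\end{proof}

\begin{lemma}\label{l:reg}
For $H=0$, weak solutions are smooth and positive on $(0,\infty)\times[0,1]$, and they equal $r$ at $u=0$ and $u=1$. For $t\ge1$, each of their derivatives is bounded, uniformly in the initial profile and for bounded $E$ and $\gamma$.
\end{lemma}

\begin{proof}
By \eqref{duhamel}, each coordinate solves the heat equation with constant boundary data and a source that is the derivative of a bounded function. It is therefore H\"older continuous up to the boundary for $t>0$, with a uniform bound on $[t_0,\infty)\times[0,1]$ for each $t_0>0$. The same is then true of $F(\rho)$. Repeated use of the Schauder estimates for the heat equation gives the stated smoothness and bounds.

Finally, $\rho_a\ge0$ solves a linear equation $\partial_t\rho_a=\rho_a''-(\beta\rho_a)'$ with smooth $\beta$ and positive boundary values. It is positive by the strong maximum principle.
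\end{proof}

\end{document}
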